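# Fermionic α-vacua and the shape dependence of superhorizon entanglement in the de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of a superhorizon region in de Sitter spacetime contains a term proportional to the number of e-folds. For massive fields its coefficient has been computed for a spherical boundary, using the hyperbolic charts $R$ and $L$. We determine it for a Dirac field of any mass, across an arbitrary smooth closed surface, in the full two-parameter family of de Sitter invariant α-vacua. It is a combination of the Euler number and the Willmore energy, with two mass dependent coefficients that we find in closed form. We prove the formula for all integer Rényi indices $q\ge2$, and obtain the entanglement entropy by replica continuation. The round sphere extremises the latter coefficient among all shapes and topologies. We also show that the α-like vacua proposed earlier in the hyperbolic chart are not de Sitter invariant, except possibly at the ends of their parameter range.

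## 1 Introduction

The de Sitter (dS) spacetime is the simplest model of inflation, and a natural place to ask how much entanglement an accelerated expansion creates. Every comoving region eventually outgrows the horizon. Its entropy then acquires a term that is logarithmic in the conformal time, and whose coefficient measures the long range correlations.

Let us recall how this coefficient is found for a sphere. Maldacena and Pimentel [1] identified the inside and the outside at late times with the two hyperbolic charts $R$ and $L$ of [2]. The $SO(1,3)$ symmetry diagonalises the reduced density operator, and the entropy density is multiplied by a regularised hyperbolic volume. They also noted, in their footnote 4, that for a general surface with extrinsic curvature $K_{ab}$ the coefficient should be $f_1\int K_{ab}K^{ab}+f_2\int (K^a_a)^2$. The sphere fixes one combination of $f_1$ and $f_2$. We know of no computation of the other for any massive free field.

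The spherical computation was extended to scalar α-vacua in [3], to the Bunch–Davies state of the Dirac field in [4], and to fixed charge sectors in [5]. Bhattacharya, Chakrabortty and Goyal [6] constructed a family of α-like fermionic vacua on $R\cup L$, labelled by an angle $\theta_{\rm RL}$, and evaluated their entropies numerically. General shapes are understood for conformal fields [7, 8, 9], and in particular for massless fermions through monodromy defects [10]. Those methods use bulk conformal invariance, which a mass breaks. The ultraviolet logarithm of a massive field [11] is a different quantity from the one studied here.

In this work we find both coefficients for the Dirac field. Let $\Sigma$ be the smooth boundary of a bounded comoving region $\Omega$. Let $\chi$ be its Euler number and $W=\int_\Sigma\hat K_{ab}\hat K^{ab}$, where $\hat K_{ab}$ is the traceless part of $K_{ab}$. Put $\mu=m/H$. The invariant vacua carry an angle $\vartheta$, with $\cos\vartheta=\tanh\pi\mu$ in the Bunch–Davies state. We coarse-grain the state at a comoving length $\epsilon$, of the order of the horizon size. Our main result is that, for every integer $q\geq2$ and as $\epsilon\to0$,

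$$S_q=\frac{C_2}{\epsilon^2}+\frac{C_1}{\epsilon}-\Big(2a_q\,\chi+\frac{c_q}{2\pi}\,W\Big)\ln\frac1\epsilon+O(1).\tag{1}$$

Here $C_{1,2}$ are cutoff dependent, and

$$a_q=\frac1\pi\int_0^\infty\!dp\,\Big(p^2+\frac14\Big)s_q(p),\qquad c_q=\frac1\pi\int_0^\infty\!dp\,\Big(3p^2+\frac14-\frac{\mu^2}{2}\Big)s_q(p),\tag{2}$$

$$s_q(p)=\frac{\ln\left[x_p^q+(1-x_p)^q\right]}{1-q},\qquad x_p(1-x_p)=T_p\equiv\frac{\sin^2\vartheta\,\cosh^2\pi\mu}{4(\cosh^2\pi p+\sinh^2\pi\mu)}.\tag{3}$$

In the notation of [1], $f_1=(c_q-a_q)/2\pi$ and $f_2=(2a_q-c_q)/4\pi$. For the Bunch–Davies state $a_q$ follows from the spectrum of [4]. The coefficient $c_q$ is new for $m\ne0$.

Section 2 describes the vacua. Section 3 treats the sphere, and Section 4 a deformed plane, which gives $c_q$. Section 5 assembles the entropies. The estimates are in two appendices. We work in $(3+1)$ dimensions with $c=\hbar=1$.

## 2 The Dirac modes and vacua at late times

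In the flat slicing, $ds^2=(H\eta)^{-2}(-d\eta^2+dX^2)$, the rescaled spinor $\psi=(-H\eta)^{-3/2}\Psi$ obeys

$$i\partial_\eta\psi=\left[\begin{pmatrix}0&\sigma\cdot k\\ \sigma\cdot k&0\end{pmatrix}-\frac{\mu}{\eta}J\right]\psi,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

At late times $\psi\simeq(-\eta)^{i\mu J}\psi_0(X)$. The prefactor is a position independent unitary and does not affect entanglement.

The isometries act on the two halves of $\psi_0$ as conformal maps on spinor primaries of dimensions $\frac32\pm i\mu$. Two primaries of unequal dimensions can only have a contact correlator, and two spinors of equal dimension have a unique correlator at separated points. Hence for $m\neq0$ an invariant $P=\langle\psi_0\psi_0^\dagger\rangle$ has constant diagonal blocks, and its upper right block is proportional to the unitary

$$U=\sigma\cdot\hat k\;k^{2i\mu},\qquad U(X)=\frac{i\,4^{i\mu}\,\Gamma(2+i\mu)}{\pi^{3/2}\,\Gamma(\frac12-i\mu)}\,\frac{\sigma\cdot X}{|X|^{4+2i\mu}}.\tag{4}$$

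A charge conserving Gaussian state is pure when $P^2=P$. Apart from $P=0$ and $P=1$, this leaves

$$P=\frac12\begin{pmatrix}1+\cos\vartheta&e^{i\varphi}\sin\vartheta\;U\\ e^{-i\varphi}\sin\vartheta\;U^\dagger&1-\cos\vartheta\end{pmatrix}.\tag{5}$$

These are the fermionic α-vacua (cf. [12]). We use the same family at $m=0$.

The two halves of a Bunch–Davies mode are proportional to $H^{(1)}_{1/2-i\mu}(-k\eta)$ and $e^{-\pi\mu}H^{(1)}_{1/2+i\mu}(-k\eta)$. The ratio of their moduli tends to $e^{-\pi\mu}$, which gives $\cos\vartheta=\tanh\pi\mu$.

To coarse-grain, we replace $\vartheta$ by $\vartheta\,\Theta(\epsilon k)$, where $\Theta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The resulting state $P_\epsilon$ is pure and agrees with (5) on superhorizon scales.

Let $Q$ project onto $\Omega$. The entropies of a Gaussian state are functions of $C=QPQ$ [13], and so of $T=C(1-C)=QP(1-Q)PQ$. Factorising $C^q+(1-C)^q$ gives

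$$S_q=\frac1{1-q}\sum_{j=-(q-1)/2}^{(q-1)/2}F\Big(\sin^2\frac{\pi j}{q}\Big),\qquad F(\zeta)=\frac12\ln\det(1-4\zeta T).\tag{6}$$

For (5), $4T$ is $\sin^2\vartheta$ times the direct sum of $\Lambda\Lambda^\dagger$ and its image under $\mu\to-\mu$, where $\Lambda=QU(1-Q)$. Our results will be even in $\mu$. The logarithmic term of $F$ is therefore that of

$$\ln\det(1-z\Lambda\Lambda^\dagger),\qquad z=\zeta\sin^2\vartheta .$$

## 3 The logarithmic term and the hyperbolic charts

### 3.1 Locality

Appendix A shows that for small $|\zeta|$,

$$F=\frac{F_2}{\epsilon^2}+\frac{F_1}{\epsilon}+\Big(\frac{b}{6}\,\chi+\frac{d}{24\pi}\,W\Big)\ln\frac1\epsilon+O(1),\tag{7}$$

with $b(z)$ and $d(z)$ independent of $\Sigma$. It also shows that $b$ and $d$ are the same for three regulators:

- (i) the coarse-graining $P_\epsilon$;
- (ii) restricting the trace to points farther than $\epsilon$ from $\Sigma$;
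- (iii) for a graph of small slope, opening a vertical gap $\epsilon$ between the two sides.

We use (ii) to find $b$ and (iii) to find $d$. We keep $|z|$ small until Section 5.

### 3.2 The sphere

Under an inversion, the kernel (4) changes only by Jacobians and pointwise unitary factors. So $\Lambda$ for a ball is equivalent to $\Lambda$ for a half-space, that is, for the hyperbolic chart $R$.

Let $t$ be the depth in the half-space. The operator $t^{i\mu}\Lambda\Lambda^\dagger t^{-i\mu}$ commutes with the isometries of $H^3$. It is therefore a function $h(p)^2$ of the hyperbolic Dirac operator, whose eigenvalue $p\in\mathbb R$ has density $(p^2+\frac14)/2\pi^2$ per unit volume [14].

We read off $h$ at zero tangential momentum. There the kernel of $\Lambda$ is $i\sigma_3\pi^{-1}\cosh\pi\mu\,\Gamma(1+2i\mu)(t+t')^{-1-2i\mu}$. Acting on $t'^{-1/2+i\mu+ip}$ produces a beta integral, so that

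$$h(p)^2=\frac{\cosh^2\pi\mu}{\pi^2}\left|\Gamma(\tfrac12+i\mu+ip)\,\Gamma(\tfrac12+i\mu-ip)\right|^2=\frac{\cosh^2\pi\mu}{\cosh^2\pi p+\sinh^2\pi\mu}.\tag{8}$$

Thus $T_p=\frac14\sin^2\vartheta\,h^2$ is the $R$–$L$ spectrum in (3).

Define $\nu$, with $|{\rm Re}\,\nu|<\frac12$, by

$$\cos\pi\nu=\sqrt{1-z}\,\cosh\pi\mu .\tag{9}$$

Then $1-zh^2=(\cosh2\pi p+\cos2\pi\nu)/(\cosh2\pi p+\cosh2\pi\mu)$. We expand the standard integral

$$\int_{\mathbb R}\frac{e^{i\tau p}\sin2\pi\nu\;dp}{\cosh2\pi p+\cos2\pi\nu}=\frac{\sinh\tau\nu}{\sinh(\tau/2)}\tag{10}$$

in $\tau$, and integrate in $\nu$ starting from $i\mu$. This gives

$$\int_{\mathbb R}\ln(1-zh^2)\,dp=-2\pi(\nu^2+\mu^2),\qquad\int_{\mathbb R}p^2\ln(1-zh^2)\,dp=\frac\pi6(\nu^2+\mu^2)(2\nu^2-2\mu^2-1).\tag{11}$$

With regulator (ii), the hyperbolic volume of the ball contains $-2\pi\ln(1/\epsilon)$. Since $\chi=2$ and $W=0$,

$$b=-\frac3\pi\int_{\mathbb R}\Big(p^2+\frac14\Big)\ln(1-zh^2)\,dp=(\nu^2+\mu^2)(2-\nu^2+\mu^2).\tag{12}$$

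### 3.3 Comparison with the $\theta_{\rm RL}$ vacua

In the Bogoliubov relations of [6], take the coefficients of $(c^R,d^{R\dagger})$ in $(a_1,a_3)$. They form a $2\times2$ matrix whose determinant has squared modulus $T_p$. With $g=\cos2\theta_{\rm RL}$ and $y=(\cosh^2\pi p+\sinh^2\pi\mu)^{-1/2}$, one finds

$$T_p=\frac{y^2}{4}\left[\frac{2g+y(1+g^2)}{2+2yg-y^2(1-g^2)}\right]^2 .$$

The bracket is $g+\frac12(1-g^2)y+O(y^2)$, whereas (3) requires $T_p/y^2$ to be constant. Hence for $m\neq0$ and $0<\theta_{\rm RL}<\pi/2$ these vacua are not dS invariant. The two endpoints have the Bunch–Davies spectrum.

## 4 Constructing the shape coefficient

### 4.1 The deformed plane

Take $\Omega=\{X_3>\xi(u)\}$, with $u\in\mathbb R^2$ and $\xi$ small, smooth and compactly supported. The Euler density integrates to zero, and $W=\frac12\int(\nabla^2\xi)^2+O(\xi^3)$. So $d$ is fixed by the second variation, as in [9]. We assume $\mu\ne0$; the massless case follows by continuity.

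With regulator (iii) and $z=w^2$, the determinant is $\det(1-\mathcal Q\mathcal V)$, where

$$\mathcal V=w\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad\mathcal Q={\rm diag}\big(1_{X_3>\xi+\epsilon/2},\;1_{X_3<\xi-\epsilon/2}\big).$$

The first variation of $\mathcal Q$ is $-J\xi$ times a delta function on the edges of the gap. Apart from a contact term proportional to $\epsilon^{-4}\int\xi^2$, the second order part of the logarithm of the determinant is therefore

$$F^{(2)}=-\frac12\iint\xi(u)\,\xi(u')\,n(u-u'),\qquad n(u)={\rm tr}\,[JG(u)JG(-u)].\tag{13}$$

Here $G(u)$ is the kernel of $\mathcal V(1-\mathcal Q\mathcal V)^{-1}$ at $\xi=0$, between edge points with tangential separation $u$.

From now on $k$ is the tangential momentum. Wrapping the $k_3$ integral around its cut gives the kernel of $U$ at normal separation $s>0$:

$$i\sigma_3\,\frac{\cosh\pi\mu}{\pi}\int_k^\infty d\omega\,e^{-\omega s}(\omega^2-k^2)^{i\mu-1/2}(\omega+\gamma),\qquad\gamma=-i\sigma_3\,\sigma\cdot k .$$

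The constant unitary $i\sigma_3$ may be dropped. The Hermitian matrix $\gamma$ has eigenvalues $\kappa=\pm k$. For each $\kappa$ we get an operator $\mathcal H_\kappa$ on the half-line, with kernel $\int_k^\infty\varrho_\kappa(\omega)\,e^{-\omega(t+t'+\epsilon)}d\omega$, where

$$\varrho_\kappa=\frac{w\cosh\pi\mu}{\pi}\begin{pmatrix}0&\phi_\kappa\\ \bar\phi_\kappa&0\end{pmatrix},\qquad\phi_\kappa(\omega)=(\omega+\kappa)^{i\mu+1/2}(\omega-\kappa)^{i\mu-1/2}.$$

Let $M_\kappa$ be the kernel of $\mathcal H_\kappa(1-\mathcal H_\kappa)^{-1}$ at $t=t'=0$, and write $M_{\pm k}=E\pm kN$. The Fourier transform of $G$ is then $E+\gamma N$.

### 4.2 A closed system for the edge kernel

We now derive differential equations for $E$ and $N$, using the Riemann–Hilbert method of [15]. Superscripts $d$ and $o$ denote diagonal and off-diagonal parts, and $\langle A,B\rangle=\frac12{\rm tr}\,AB$.

Let $\Phi(\omega)$ be the value of $(1-\mathcal H_\kappa)^{-1}e^{-\omega t}$ at $t=0$. It satisfies

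$$\Phi(\omega)=1+\int_k^\infty\frac{\Phi(\omega')\,\varrho_\kappa(\omega')\,e^{-\epsilon\omega'}}{\omega+\omega'}\,d\omega'.$$

Form $Y_\kappa(\omega)$ from the first column of $\Phi(\omega)$ and the second column of $\Phi(-\omega)$. Then $Y_\kappa=1+M_\kappa J/\omega+O(\omega^{-2})$, and it has two cuts:

- Across $\omega>k$, the second column jumps by a constant times $\phi_\kappa e^{-\epsilon\omega}$ times the first.
- Across $\omega<-k$, the first column jumps by a constant times $e^{\epsilon\omega}/\phi_\kappa$ times the second.

It follows that $\det Y_\kappa=1$, so $M^d_\kappa$ is a multiple of the identity. It also follows that $Z_\kappa=Y_\kappa(\phi_\kappa e^{-\epsilon\omega})^{J/2}$ has constant jumps. Near $\omega=k$, $Z_\kappa$ is an invertible analytic matrix times $\phi_\kappa^{J/2}$ times a constant upper triangular matrix. Near $\omega=-k$ the same holds with a lower triangular one. Liouville's theorem gives

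$$\partial_\epsilon Z\,Z^{-1}=-\frac\omega2J-M^o_\kappa,\qquad\partial_\omega Z\,Z^{-1}=-\frac\epsilon2J+\frac{A_\kappa\,\omega+B_\kappa}{\omega^2-k^2},\qquad A_\kappa=i\mu J-\epsilon M_\kappa^o .\tag{14}$$

Put $\mathcal D=\epsilon\partial_\epsilon+i\mu[J,\cdot\,]$. The $1/\omega$ terms of the first equation, and of the compatibility condition of the two, give respectively

$$\partial_\epsilon M_\kappa^d=-(M_\kappa^o)^2,\qquad\mathcal DA_\kappa=-\tfrac\epsilon2[J,B_\kappa].\tag{15}$$

Next we relate the two signs of $\kappa$. Since $\phi_{-k}=\phi_k\,(\omega-k)/(\omega+k)$, the matrix

$$Y_{-k}\;{\rm diag}\Big(1,\frac{\omega+k}{\omega-k}\Big)\,Y_k^{-1}$$

has no jumps. By the local forms above, its only singularity is a simple pole at $\omega=k$. The residue annihilates the first column $v$ of $Y_k(k)$. The value at $\omega=-k$ annihilates the second column $v'$ of $Y_k(-k)$.

The matrix therefore equals $(\omega-k\mathsf S)/(\omega-k)$, where $\mathsf Sv=v$ and $\mathsf Sv'=-v'$. Expanding at infinity identifies $\mathsf S$:

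$$\mathsf S=(1+2N)J,\qquad\mathsf S^2=1,\qquad N^o=\tfrac14[\mathsf S,J].$$

Moreover $Z_{-k}=(\omega-k\mathsf S)(\omega^2-k^2)^{-1/2}Z_k$. Insert this in the first equation of (14) and use $\{\mathsf S,N^o\}=0$. The result is $\partial_\epsilon\mathsf S=[\mathsf S,E^o]$.

The vectors $v$ and $v'$ are also eigenvectors of the residues of $\partial_\omega Z_kZ_k^{-1}$ at $k$ and $-k$. The eigenvalues are $\frac12(i\mu-\frac12)$ and $-\frac12(i\mu+\frac12)$. Written out,

$$B_kv=k(i\mu-\tfrac12-A_k)v,\qquad B_kv'=k(i\mu+\tfrac12+A_k)v',$$

so that $B_k=k(i\mu-\frac12\mathsf S-A_k\mathsf S)$. Since $B_k$ is traceless,

$$\langle A_k,\mathsf S\rangle=i\mu,\qquad B_k=-\tfrac k2\big(\mathsf S+[A_k,\mathsf S]\big).$$

Now put $r=k\epsilon$ and $\mathsf A=i\mu J-\epsilon E^o=A_k+\frac r4[\mathsf S,J]$. The equation for $\mathsf S$ reads $\mathcal D\mathsf S=[\mathsf A,\mathsf S]$. Combining it with (15),

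$$\mathcal D\mathsf A=\tfrac r4\big[[\mathsf A-A_k,\mathsf S],J\big]=\tfrac{r^2}{4}\langle J,\mathsf S\rangle\,[\mathsf S,J].$$

We conjugate all matrices by $\epsilon^{i\mu J}$, which leaves $n(u)$ unchanged. By dimensional analysis $\mathsf S$ and $\mathsf A$ then depend on $r$ alone, and

$$r\mathsf S'=[\mathsf A,\mathsf S],\qquad r\mathsf A'=\tfrac{r^2}4\langle J,\mathsf S\rangle[\mathsf S,J],\qquad\langle\mathsf S,\mathsf S\rangle=1,\qquad\langle\mathsf A,\mathsf S\rangle=i\mu .\tag{16}$$

The remaining component is

$$\epsilon E^d=\mathsf A^2+\mu^2-\tfrac{r^2}4\big(\langle J,\mathsf S\rangle^2-1\big).\tag{17}$$

Indeed, by (15) and (16), both sides divided by $\epsilon$ have $\epsilon$-derivative $-(E^o)^2-k^2(N^o)^2$, and both vanish as $\epsilon\to\infty$.

### 4.3 Closing the gap

The small $r$ analysis is of the kind used for Painlevé V in [16]. For small $w$, the data at $r=1$ are close to $\mathsf A=i\mu J$ and $\mathsf S=J$. We integrate (16) towards $r=0$.

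The map $i\mu[J,\cdot\,]$ has imaginary eigenvalues. So while $\mathsf A$ stays close to $i\mu J$, the matrix $\mathsf S$ grows at most as a small power of $1/r$. The factor $r^2$ in the second equation then keeps $\mathsf A$ close to $i\mu J$. Hence, for a small $\delta>0$,

$$\mathsf A=\mathsf A_0+O(r^{2-\delta}),\qquad\mathsf S=\mathsf S_0+r^{2\nu_0}\mathsf S_++r^{-2\nu_0}\mathsf S_-+O(r^{2-\delta}).\tag{18}$$

Here $\mathsf A_0^2=\nu_0^2$, $[\mathsf A_0,\mathsf S_0]=0$ and $[\mathsf A_0,\mathsf S_\pm]=\pm2\nu_0\mathsf S_\pm$. By (16), the remainders obey the same bounds after applying any power of $r\partial_r$.

We do not need $\mathsf S_\pm$ individually. They are nilpotent, and the two constraints in (16) give $\mathsf S_0=i\mu\mathsf A_0/\nu_0^2$ and

$$2\langle\mathsf S_+,\mathsf S_-\rangle=1+\mu^2/\nu_0^2 .\tag{19}$$

To find $\nu_0$, note from (17) that $\epsilon M^d=\nu_0^2+\mu^2$ at $k=0$. The $z^n$ term of $M^d$ is a loop integral over $2n$ depths $t_i+\epsilon/2$, in which one depth is fixed at $\epsilon/2$ and is the smallest.

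At $k=0$ this loop is scale invariant. Its integral over all configurations modulo scaling is $\int h^{2n}dp/2\pi$. By the cyclic and reflection symmetry of the loop, the region where a given point is the smallest contributes the fraction $1/2n$. Therefore

$$\nu_0^2+\mu^2=\sum_{n\ge1}\frac{z^n}{2\pi n}\int_{\mathbb R}h^{2n}dp=\nu^2+\mu^2,$$

by (11). So we may take $\nu_0=\nu$.

We now return to position space at $|u|\gg\epsilon$. Constant terms give only $\delta^2(u)$. A remainder of degree $2-\delta$ in $k$, with the derivative bounds above, transforms to $O(|u|^{-4+\delta})$. By (17) and (18), $E$ then contributes only $O(\epsilon^{2-2\delta}|u|^{-8+2\delta})$ to $n$. The cross terms between $E$ and $N$ have zero spin trace.

The term $\gamma N$ transforms to $-\sigma_3\,\sigma\cdot\hat u\;\partial_{|u|}\check N$, where a check denotes the inverse Fourier transform. It contributes $\langle\partial_{|u|}\check{\mathsf S},\partial_{|u|}\check{\mathsf S}\rangle$ to $n$. Using

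$$\int\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot u}k^{2\nu}=\frac{4^\nu\,\Gamma(1+\nu)}{\pi\,\Gamma(-\nu)}\,|u|^{-2-2\nu}$$

together with (19), we obtain

$$n(u)=\frac{n_\infty}{|u|^6}\Big[1+O\big((\epsilon/|u|)^{2-2\delta}\big)\Big],\qquad n_\infty=-\frac4{\pi^2}(\nu^2+\mu^2)(1-\nu^2).\tag{20}$$

In (13) we expand $\xi(u')$ about $u$. The logarithm comes from the fourth order term, whose angular average is $|u-u'|^4\nabla^4\xi/64$. Hence $F^{(2)}$ contains $-\frac\pi{64}\,n_\infty\int(\nabla^2\xi)^2\,\ln(1/\epsilon)$. Comparing with (7) and using (11),

$$d=3(\nu^2+\mu^2)(1-\nu^2)=-\frac3\pi\int_{\mathbb R}\Big(3p^2+\frac14-\frac{\mu^2}2\Big)\ln(1-zh^2)\,dp .\tag{21}$$

There are two independent checks.

a) At first order in $z$, (13) gives directly $n=-2z\,{\rm tr}\,U(u)U(u)^\dagger$. By (4) this is $-4z\mu(1+\mu^2)\coth\pi\mu/(\pi^3|u|^6)$. It agrees with (20) at every mass, because $\nu^2+\mu^2\simeq z\mu\coth\pi\mu/\pi$.

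b) At $\mu=0$ we get $b=\nu^2(2-\nu^2)$ and $d=3\nu^2(1-\nu^2)$. These are the anomaly coefficients of a Dirac monodromy defect of strength $\nu$ [10].

## 5 Computation of the Rényi and the entanglement entropies

### 5.1 The Rényi entropies

The integrals in (12) and (21) are analytic for $\zeta\in\mathbb C\setminus[1,\infty)$. Appendix B shows that (7) holds throughout this domain for the state $P_\epsilon$. The domain contains every argument in (6), so substituting proves (1)–(3).

For integer $q$ the integrals reduce to finite sums:

$$a_q=\sum_j\frac{(\nu_j^2+\mu^2)(2-\nu_j^2+\mu^2)}{12(q-1)},\qquad c_q=\sum_j\frac{(\nu_j^2+\mu^2)(1-\nu_j^2)}{4(q-1)},\tag{22}$$

$$\cos\pi\nu_j=\cosh\pi\mu\,\sqrt{1-\sin^2\vartheta\,\sin^2(\pi j/q)} .$$

In the massless Bunch–Davies state $\nu_j=j/q$. We then recover the known conformal values [8, 10],

$$a_q=\frac{(q+1)(37q^2+7)}{2880\,q^3},\qquad c_q=\frac{(q+1)(17q^2+7)}{960\,q^3}.$$

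### 5.2 The entanglement entropy

The functions $(1-q)a_q$ and $(1-q)c_q$ in (2) are analytic for ${\rm Re}\,q>0$, and grow at most linearly for ${\rm Re}\,q\geq1$. By Carlson's theorem they are the unique such continuations from the integers. Following the replica method, we take $a=a_1$ and $c=c_1$ as the coefficients of the entanglement entropy. We have not proved the remainder estimate in (1) at $q=1$.

These coefficients have the following properties.

a) For $\sin\vartheta\neq0$ and every mass,

$$\tfrac32\le c/a<3 .\tag{23}$$

The upper bound follows from $3a-c=\frac{1+\mu^2}{2\pi}\int_0^\infty s_1\,dp$.

For the lower bound, write $s_1=\int_0^\infty\ln[1+T_p/(y+y^2)]\,dy$. This is concave in $T_p$ and vanishes at $T_p=0$, so $s_1/T_p$ increases with $p$. The mean of $p^2$ with weight $s_1$ is therefore at least its mean with weight $T_p$. By (10), the latter is $(\mu^2+\frac14)/3$. Hence $2c-3a=\frac1\pi\int_0^\infty(3p^2-\frac14-\mu^2)s_1\,dp\ge0$.

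b) Willmore's inequality reads $W\ge8\pi-4\pi\chi$, with equality only for a round sphere. For connected $\Sigma$ and $\sin\vartheta\ne0$, (23) then gives

$$2a\chi+\frac c{2\pi}W\;\ge\;4a+2(c-a)(2-\chi)\;\ge\;4a .$$

So the round sphere is the unique maximiser of the logarithmic term among all shapes and topologies. The analogous argument for conformal theories is due to [17].

c) In the Bunch–Davies state, $(a,c)=(\frac{11}{360},\frac1{20})$ at $m=0$. For $\mu\gg1$, $T_p\simeq e^{-2\pi\mu}$ up to $p\simeq\mu$ and decays exponentially beyond. Thus $a\simeq\frac23\mu^4e^{-2\pi\mu}$ and $c\simeq\mu^4e^{-2\pi\mu}$, and heavy fields approach the lower bound in (23).

## 6 Discussions

We have obtained the superhorizon logarithm of the Dirac field for every smooth surface, every mass and every α-vacuum. This supplies, for fermions, the second coefficient left open in [1]. It also derives the regularised volume prescription for the integer Rényi entropies of a sphere.

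The whole shape dependence is controlled by the $R$–$L$ spectrum $T_p$. A non-spherical surface weights that spectrum with the density $3p^2+\frac14-\frac{\mu^2}{2}$, which depends explicitly on the mass. It could not have been obtained by inserting the massive spectrum into the conformal formula.

A direct proof of (1) at $q=1$ remains open. It would also be interesting to treat scalar fields, where light masses bring in supercurvature modes.

## Appendix A. Locality and regulator independence

The geometric expansion below follows the idea of [18] for smooth symbols. In this appendix $\lesssim$ allows a factor ${\rm const}^n$.

${\rm Tr}\,T^n$ is the integral of ${\rm tr}\prod_iP(X_i-X_{i+1})$ over a loop of $2n$ points lying alternately inside and outside $\Sigma$. The same holds for ${\rm Tr}(\Lambda\Lambda^\dagger)^n$, with $U$ and $U^\dagger$ alternating. Let $t_i$ be the distance of $X_i$ from $\Sigma$, and $\rho$ the length of the loop. The integrand is bounded by the majorant $\prod_i|X_i-X_{i+1}|^{-3}$.

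Between opposite sides, the regulated kernels of (i) and (iii) satisfy

$$|\partial^jP_\epsilon|\lesssim(\epsilon+|X|)^{-3-j},\qquad|\partial^j(P_\epsilon-P)|\lesssim(\epsilon/|X|)^{1/2}|X|^{-3-j}.$$

All three regulators therefore share three properties. They are scale covariant. They make the region $\rho<\epsilon$ converge. They change the integrand by at most $\sum_i(\epsilon/t_i)^{1/2}$ times the majorant.

**The basic estimate.** For a plane, integration over the opposite half-space gives

$$\int\frac{t'^{-\beta}\,d^3X'}{|X-X'|^3}=\frac{2\pi^2}{\sin\pi\beta}\,t^{-\beta},\qquad0<\beta<1.\tag{24}$$

Consider loops of length between $\rho$ and $2\rho$. Bound the factor of the longest edge by $(2n/\rho)^3$, which leaves an open chain. Insert $(2\rho/t)^{1/4}\geq1$ at one end, and integrate successively with (24). Finally integrate the last depth up to $2\rho$.

Per unit area, this bounds the integral of the majorant by $\lesssim\rho^{-2}$. With an extra factor $t_i^{-1/2}$, the bound is $\lesssim\rho^{-5/2}$.

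For curved $\Sigma$, (24) holds as an inequality with another constant. So the loops longer than a fixed small $\rho_0$, separated off by a smooth cutoff, contribute a constant plus $O(\epsilon^{1/2})$.

**Short loops.** Use Cartesian coordinates centred at the point of $\Sigma$ nearest to $X_1$. The surface is a graph $\xi(u)$ with $\xi(0)=\nabla\xi(0)=0$. Flatten it by the volume preserving shear $X_3\to X_3-\xi(u)$.

The argument of each kernel shifts by $\xi(u_i)-\xi(u_{i+1})$, which is $O(\rho\,|X_i-X_{i+1}|)$. Taylor expanding the kernels and the Jacobian of $X_1$ gives $I_0+I_1+I_2$, plus $O(\rho^3)$ times the majorant. Here $I_1$ is linear in $K_{ab}$, while $I_2$ is quadratic in $K_{ab}$ or linear in its gradient.

By the basic estimate, a dyadic shell of $I_j$ contributes $\lesssim\rho^{j-2}$. The regulator changes this by $\lesssim\rho^{j-2}(\epsilon/\rho)^{1/2}$. Up to errors $O(\epsilon^{1/2})$, the contributions are as follows.

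- The Taylor remainder gives a constant.
- $I_0$ and $I_1$ can be integrated over all $\rho$. By scaling they give multiples of $\epsilon^{-2}$ and $\epsilon^{-1}$, plus constants from the region $\rho>\rho_0$.
- $I_2$ gives a constant plus a multiple of $\ln(1/\epsilon)$. The multiple is the integral of the *unregulated* $I_2$ per unit $\ln\rho$.

Rotation invariance about the normal removes the gradient term from this last integral, and leaves a combination of $K_{ab}K^{ab}$ and $(K^a_a)^2$. By the Gauss–Bonnet theorem it integrates to a combination of $\chi$ and $W$. Summing over $n$ proves (7) for small $|\zeta|$, with the $O(1)$ term equal to a constant plus $O(\epsilon^{1/2})$.

For the graph of Section 4 we subtract the value for the plane. After that, only loops with a point above or near the support of $\xi$ contribute. Derivatives with respect to the amplitude of $\xi$ obey the same bounds, so the expansion also holds for $F^{(2)}$.

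## Appendix B. Extension to all $\zeta\notin[1,\infty)$

We first show that for the state $P_\epsilon$ and every $s\in(\frac12,1)$,

$$F=F_2\,\epsilon^{-2}+F_1\,\epsilon^{-1}+O(\epsilon^{2s-2}),\tag{25}$$

locally uniformly in $\zeta$, with $F_{1,2}$ analytic.

Put $\mathcal H=2QP_\epsilon(1-Q)+{\rm h.c.}$, $\zeta=w^2$ and $\mathcal R=(1-w\mathcal H)^{-1}$. Since $\mathcal H$ is self-adjoint with norm at most one, $\mathcal R$ is bounded. We have $F=\frac12\ln\det(1-w\mathcal H)$, and so

$$\epsilon\partial_\epsilon F=-\tfrac w2\,{\rm Tr}\,(\mathcal R\;\epsilon\partial_\epsilon\mathcal H).$$

Rescale to $\epsilon=1$, so that $\Sigma$ has size $L=1/\epsilon$. The symbol $\epsilon\partial_\epsilon P_\epsilon$ is smooth and supported in an annulus, so its kernel decays faster than any power. We therefore need $\mathcal R(X,X')$ only near a point of $\Sigma$, which we take as the origin. The constants below may grow polynomially in $|X|$ and $|X'|$.

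**Flattening.** Shear as in Appendix A, with $\xi$ cut off at a distance of order $L$. Write $\mathcal H=\mathcal H_0+V$, where $\mathcal H_0$ belongs to the plane.

Apart from terms with a factor supported at distances $\gtrsim L$, the kernel of $V$ connects opposite half-spaces. It is bounded by $\lambda^s(1+|X-X'|)^{-3}$, where $\lambda=(|X|+|X'|)/L$. After subtracting the part $V_1$ linear in the curvature, the bound holds with $\lambda^{2s}$.

Let $\|f\|_s=\|(1+|X|)^sf\|_{L^2}$. By Stein's theorem [19], an $L^2$-bounded operator on $\mathbb R^3$ with kernel $O(|X-X'|^{-3})$ is bounded in this norm for $0\le s<\frac32$. This applies to the sheared $P_\epsilon$. By (24) it also applies to the majorant between opposite half-spaces. Hence, including the distant terms,

$$\|Vf\|\lesssim L^{-s}\|f\|_s,\qquad|(f',(V-V_1)f)|\lesssim L^{-2s}\|f'\|_s\|f\|_s .\tag{26}$$

The kernels are bounded, so the same estimates hold when $f$ or $f'$ is a delta function near the origin.

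**The flat resolvent.** Write $\mathcal R_0\delta_X=\delta_X+g$. We claim that $\|g\|_s<\infty$.

At tangential momentum $k$, the kernel of $\mathcal H_0$ is a function of $\tau=t+t'$ and vanishes for $k>2$. A dyadic decomposition of the symbol bounds it by $(1+\tau)^{-1}(1+k\tau)^{-4}$. Its $k$-derivative is bounded by $\ln(2+1/k\tau)\,(1+k\tau)^{-4}$.

So $t\mathcal H_{0,k}$ and $\partial_k\mathcal H_{0,k}$ have Hilbert–Schmidt norms $O(1/k)$. The equation $g=w\mathcal H_0(\delta_X+g)$ then gives

$$\|g_k\|\lesssim1,\qquad\|t\,g_k\|+\|\partial_kg_k\|\lesssim1/k .$$

Consequently $\int\|t^sg_k\|^2d^2k<\infty$. Also $\int\|g_{k+l}-g_k\|^2d^2k\lesssim l^2\ln(1/l)$ for small $l$, which controls the tangential weight $|u|^s$. This proves the claim.

Now use $\mathcal R=\mathcal R_0+w\mathcal R_0V\mathcal R_0+w^2\mathcal R_0V\mathcal RV\mathcal R_0$ together with (26). Per unit area, $\epsilon\partial_\epsilon F$ is a flat term, plus a term linear in the curvature, plus $O(L^{-2s})$. Integrating over $\Sigma$ and then over $\ln\epsilon$ gives (25).

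**Interpolation.** Let $\mathcal E_\epsilon(\zeta)$ be $F$ minus the three explicit terms in (7), with $b$ and $d$ given by (12) and (21). The difference $\mathcal E_{\epsilon/2}-\mathcal E_\epsilon$ is analytic in the cut plane. It is $O(\epsilon^{1/2})$ on a small disc, by Appendix A. It is $O(\epsilon^{2s-2})$ on every compact set, by (25).

Choose $s$ close to $1$. The two-constants theorem for analytic functions then makes the difference $O(\epsilon^{\delta})$, with $\delta>0$, on any given compact set. Summing over dyadic values of $\epsilon$ shows that $\mathcal E_\epsilon$ is bounded, which is (7).

## References

1. J. Maldacena and G. L. Pimentel, JHEP 02 (2013) 038, arXiv:1210.7244.
2. M. Sasaki, T. Tanaka and K. Yamamoto, Phys. Rev. D 51 (1995) 2979.
3. S. Kanno, J. Murugan, J. P. Shock and J. Soda, arXiv:1404.6815; N. Iizuka, T. Noumi and N. Ogawa, arXiv:1404.7487.
4. S. Kanno, M. Sasaki and T. Tanaka, JHEP 03 (2017) 068, arXiv:1612.08954.
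5. H. Gaur and U. A. Yajnik, arXiv:2211.11218.
6. S. Bhattacharya, S. Chakrabortty and S. Goyal, arXiv:1812.07317.
7. S. N. Solodukhin, arXiv:0802.3117.
8. D. V. Fursaev, arXiv:1201.1702; J. Lee, L. McGough and B. R. Safdi, arXiv:1403.1580.
9. T. Faulkner, R. G. Leigh and O. Parrikar, arXiv:1511.05179; L. Bianchi, M. Meineri, R. C. Myers and M. Smolkin, arXiv:1511.06713.
10. L. Bianchi, A. Chalabi, V. Procházka, B. Robinson and J. Sisti, arXiv:2104.01220.
11. D. V. Fursaev, A. Patrushev and S. N. Solodukhin, arXiv:1306.4000.
12. J. de Boer, V. Jejjala and D. Minic, hep-th/0406217; H. Collins, hep-th/0410229.
13. I. Peschel, J. Phys. A 36 (2003) L205; H. Casini, C. D. Fosco and M. Huerta, cond-mat/0505563.
14. R. Camporesi and A. Higuchi, J. Geom. Phys. 20 (1996) 1.
15. A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B 4 (1990) 1003.
16. M. Jimbo, Publ. RIMS 18 (1982) 1137.
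17. A. F. Astaneh, G. Gibbons and S. N. Solodukhin, arXiv:1407.4719; E. Perlmutter, M. Rangamani and M. Rota, arXiv:1506.01679.
18. H. Widom, J. Funct. Anal. 39 (1980) 182; R. Roccaforte, Trans. Amer. Math. Soc. 285 (1984) 581.
19. E. M. Stein, Proc. Amer. Math. Soc. 8 (1957) 250.
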